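# Counting $N_\infty$-operads for square-free cyclic and elementary abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$ as $n\to\infty$, the number of $N_\infty$-operads for the groups $C_{p_1\cdots p_n}$ and $(C_p)^n$. We also compute the complexity of these groups for every $n$, proving the rainbow conjectures of Adamyk, Balchin, Barrero, Scheirer, Wisdom and Zapata Castro for both families.

## 1. Introduction

Let $G$ be a finite abelian group. An *arrow* is a pair of subgroups $(A,B)$ with $A\le B$. A *transfer system* is a set of arrows that contains the identities and is closed under composition and under the restrictions $(A,B)\mapsto(A\wedge K,K)$ for $K\le B$. The set $\mathrm{Tr}(G)$ of transfer systems classifies $N_\infty$-operads for $G$ up to weak equivalence [BH, Ru, BBR]. Counting them is a central problem of homotopical combinatorics.

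All minimal generating sets of a transfer system have the same size [ABB, Corollary 2.14]. The largest such size over $\mathrm{Tr}(G)$ is the *complexity* $\mathfrak c(G)$.

### Previous results

The number $|\mathrm{Tr}(G)|$ is known for $C_{p^n}$ [BBR] and $C_p\times C_p$ [Bao], and recursively for $C_{p^nq}$ and the dihedral groups $D_{p^n}$ [BMO]. The complexity is known for $C_{p^n}$ and $C_{p^nq}$ [ABB] and for $D_{p^n}$ [CG].

For $G=C_{p_1\cdots p_n}$ with distinct primes $p_i$, the counts for $n\le4$ are $2,10,450,5389480$. Luo and Rognerud [LR] proved $|\mathrm{Tr}(G)|\ge2^{\mathfrak c(G)}$ and gave a lower bound for $\mathfrak c(G)$. Adamyk et al. improved that bound and conjectured that theirs is exact [ABB, Theorem C]. They also conjectured that the complexity of $(C_p)^n$ is realized by a rainbow, a notion recalled in §3. Balchin and Spitz [BS] bounded $|\mathrm{Tr}(G)|$ from above for both families using formal concept analysis. To my knowledge, even the asymptotics of $\log|\mathrm{Tr}(G)|$ had not been determined for either family.

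### New results

Put $q=1$ if $G=C_{p_1\cdots p_n}$ and $q=p$ if $G=(C_p)^n$. Write $[k]=1+q+\dots+q^{k-1}$ and $[k]!=[1]\cdots[k]$. Define
$$w(a,b,c)=\frac{[n]!}{[a]!\,[b]!\,[c]!},\qquad \ell_n=\sum_{2a<n}w(a,n-2a,a),\qquad \ell_{n-1}=\sum_{2a+1<n}w(a,n-2a-1,a+1).$$
Both sums are over $a\ge0$. The subscripts denote levels for the fixed group $G$ (see §2).

**Theorem A.** *For both families and all $n\ge1$, $\mathfrak c(G)=\max(\ell_{n-1},\ell_n)$, and this value is realized by a rainbow. For $q=1$ it equals $\ell_{n-1}$ if $n\in\{2,4,6\}$ and $\ell_n$ otherwise.*

This proves both conjectures.

**Theorem B.** *With $q=1$,*
$$|\mathrm{Tr}(C_{p_1\cdots p_n})|=\bigl(1+O(0.9^n)\bigr)\,2^{\ell_n}e^{\Phi_n},$$
*where*
$$\begin{aligned}\Phi_n={}&\sum_{0\le a\le (n-3)/2}\frac{n!}{a!\,(a+1)!\,(n-2a-1)!}\Bigl(2^{a+1-n}+\bigl(an-\tfrac32a(a+1)-2\bigr)4^{a-n}\Bigr)\\&+\mathbf 1_{n\text{ even}}\binom n{n/2}\Bigl(n2^{-n/2}+n(n-2)(n+8)2^{-n-5}\Bigr).\end{aligned}$$

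**Theorem C.** *There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all primes $q=p$,*
$$2^{\ell_n}\le|\mathrm{Tr}((C_p)^n)|\le\bigl(1+2^{-p^{n/8}}\bigr)2^{\ell_n}.$$

As a by-product, almost every model structure on these subgroup lattices is contractible (§8).

### Method and credit

Balchin, Ormsby, Osorno and Roitzheim [BOOR] count model structures on a finite chain in two steps. Following [FOOQW], they identify transfer systems with contractible model structures. They then cut a model structure into independent blocks, which turns the count into a sum of products of known numbers of $N_\infty$-operads.

We use the same identification in §2 and §8. The lifting and factorization axioms encode an $N_\infty$-operad by a set of mutually lifting arrows, as in [LR]. We count these sets with a polymer model, whose sum of products resembles that of [BOOR] in form.

Theorem A adapts Lubell's and Sperner's proofs of Sperner's theorem. For the counting we adapt Sapozhenko's container method [Sa, Ga] and combine it with the cluster expansion, as in [JP, JMP].

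The closest result is the asymptotic count of antichains in $\{0,1,2\}^n$ by Jenssen, Park and Sarantis [JPS]. It does not give Theorem B. Identity arrows must be deleted, and failure of lifting is not transitive, so the sets we count need not be antichains. We prove the container statement that we need.

## 2. Lifting

The subgroup lattice $L$ of $G$ is the lattice of subsets of an $n$-set or of subspaces of $\mathbb F_q^n$. Order the arrows componentwise, and let $X$ be the set of non-identity arrows. The *type* of $(A,B)$ is
$$(a,b,c)=(\operatorname{rk}A,\ \operatorname{rk}B-\operatorname{rk}A,\ n-\operatorname{rk}B),$$
and its *level* is $\operatorname{rk}A+\operatorname{rk}B=n+a-c$.

There are $w(a,b,c)$ arrows of type $(a,b,c)$, and $\operatorname{Aut}L$ permutes them transitively. So levels $n$ and $n-1$ of $X$ have sizes $\ell_n$ and $\ell_{n-1}$.

The arrow $(A,B)$ *lifts against* $(A',B')$ unless
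$$A\le A',\qquad B\le B',\qquad B\not\le A'.$$
Two distinct arrows *conflict* if one of them fails to lift against the other. A subset of $X$ without conflicts is *elevating*. The self-duality of $L$ exchanges $a$ and $c$ and preserves conflicts.

Only identities lift against themselves. The arrows against which a given arrow lifts form a transfer system. Finally, every transfer system $T$ is the class of fibrations of a contractible model structure, meaning one in which all arrows are weak equivalences [FOOQW; BOOR, §2.3]. Hence every arrow $(A,B)$ factors as $(A,K)$ followed by $(K,B)$, where $(K,B)\in T$ and $(A,K)$ lifts against all of $T$.

Write $\langle S\rangle$ for the transfer system generated by $S$.

**Proposition 1** (Luo–Rognerud [LR]). *The map $S\mapsto\langle S\rangle$ is a bijection from elevating sets to transfer systems, and $S$ is a minimal generating set of $\langle S\rangle$.*

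*Proof.* Given $T$, list $T\cap X$ by decreasing level. Keep an arrow if it lifts against all arrows kept before it. The resulting set $S$ is elevating, and no arrow of $T\cap X$ lifts against all of $S$.

Factor $(A,B)\in T$ with respect to $\langle S\rangle$. The first factor $(A,K)$ lies in $T$ by restriction and lifts against $S$, so it is an identity. Thus $T=\langle S\rangle$.

Suppose $S'$ is elevating and generates $T$. An arrow of $(T\cap X)\setminus S'$ cannot lift against all of $S'$, since it would then lift against itself. So it fails to lift against a member of $S'$, necessarily of higher level. By induction along the list, the procedure keeps exactly $S'$.

Finally, if $s\in S$ lay in $\langle S\setminus\{s\}\rangle$, it would lift against itself. ∎

So $|\mathrm{Tr}(G)|$ is the number of elevating sets, and $\mathfrak c(G)$ is their largest size.

## 3. Proof of Theorem A

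Order the types with $b\ge1$ componentwise by $(\operatorname{rk}A,\operatorname{rk}B)$. A *rainbow* is an antichain of types, that is, a strictly nested family of rank intervals. Its *weight* is the sum of $w$ over its types. The arrows whose types lie in a given rainbow form an elevating set. Each level is a rainbow, so $\mathfrak c(G)\ge\max(\ell_{n-1},\ell_n)$.

**Lemma 2.** *The size of an elevating set is at most the largest weight of a rainbow. Moreover, any two distinct comparable types contain a conflicting pair of arrows.*

*Proof.* Choose a uniformly random ordered basis $e_1,\dots,e_n$. For $q=1$ this means an ordering of the points, and span means union. For $0\le i<j\le n$ put
$$x_{ij}=\bigl(\operatorname{span}(e_1,\dots,e_i),\ \operatorname{span}(e_1,\dots,e_{j-1},e_n)\bigr).$$
The element $e_n$ lies in every target and in no source. So two distinct arrows $x_{ij}$ conflict whenever their types are comparable.

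If $S$ is elevating, the types of those $x_{ij}$ that lie in $S$ therefore form a rainbow. Each $x_{ij}$ is uniform within its type, so this rainbow has expected weight $|S|$. ∎

An arrow $y$ of type $(a,b,c)$ covers $[a]+[b]$ arrows. Give each such covering pair the weight $\omega(x,y)=1/([a]+[b])$.

An arrow $x\in X$ of type $(a,b,c)$ has $[c]$ upper covers of type $(a,b+1,c-1)$, obtained by enlarging the target. It has $[b]$ upper covers of type $(a+1,b-1,c)$, obtained by enlarging the source. The total weight of its upper covers in $X$ is
$$\mu(x)=\frac{[c]}{[a]+[b+1]}+\mathbf 1_{b\ge2}\,\frac{[b]}{[a+1]+[b-1]}.\tag{1}$$

**Lemma 3.** *If $c>a$, then $\mu(x)\ge1$ unless $b=1$ and $c=a+1$.*

*Proof.* If $b=1$ and $c\ge a+2$, use $[a+2]\ge[a]+[2]$. If $b\ge2$, we may replace $c$ by $a+1$ in (1).

When $q=1$ or $b\le a$, both denominators are at most $[a+1]+[b]$. When $q\ge2$ and $b\ge a+2$, the second term is at least $1$. When $b=a+1$, the claim is equivalent to
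$$[a+1]\bigl([a]+[a+1]\bigr)\ge[a]\bigl([a]+[a+2]\bigr),$$
which follows from $[a+1]^2\ge[a][a+2]$. ∎

The exceptional type exists only for even $n$, and it has level $n-1$. By double counting, a set of non-exceptional types on one level below $n$ weighs no more than the set of types covering them.

Replacing the lowest level of a rainbow by the types covering it gives another rainbow. The dual statements also hold. For odd $n$ we can therefore push any rainbow into level $n$ without losing weight, and $\mathfrak c(G)=\ell_n$.

For $n=2m$ we can push it into levels $n-1,n,n+1$. Their types are, for $0\le a<m$,
$$\alpha_a=(a,n-2a-1,a+1),\qquad \beta_a=(a,n-2a,a),\qquad \gamma_a=(a+1,n-2a-1,a).$$
Since $\alpha_{m-1}<\gamma_{m-1}$, we may assume by duality that $\gamma_{m-1}$ is absent. Push level $n+1$ down.

Let $s\le m$ be least such that $\alpha_s,\dots,\alpha_{m-1}$ are all present. Every $\beta_a$ present has $a<s$. Every other $\alpha_a$ present has $a\le s-2$, and its covers $\beta_a,\beta_{a+1}$ are absent. Pushing these $\alpha_a$ up shows that the weight is at most
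$$\sum_{a<s}w(\beta_a)+\sum_{a\ge s}w(\alpha_a).$$
The ratio $w(\beta_a)/w(\alpha_a)=[a+1]/[n-2a]$ increases with $a$. So this expression is largest at $s=0$ or $s=m$, where it equals $\ell_{n-1}$ or $\ell_n$.

It remains to compare these two numbers when $q=1$ and $n$ is even. We have
$$R_n:=\ell_n-\ell_{n-1}+\binom n{n/2}=\frac1{2\pi}\int_0^{2\pi}(1+2\cos\theta)^n(1-\cos\theta)\,d\theta.$$
For $n=2,4,6,8$ its values are $1,3,15,91$, while $\binom n{n/2}=2,6,20,70$. By Cauchy–Schwarz, $R_{n+2}/R_n$ is nondecreasing over even $n$, so it exceeds $4$ for $n\ge6$. Hence $R_n>\binom n{n/2}$ for all even $n\ge8$. This proves Theorem A. ∎

## 4. Expansion towards the middle level

From now on $n$ exceeds an absolute constant, and all implied constants are absolute. We use the following parameters, together with $\eta=\varepsilon/2$.

| | $\kappa$ | $\varepsilon$ | $h$ |
|---|---|---|---|
| $q=1$ | $1/(10n)$ | $n^{-5/4}$ | $n^{1/10}$ |
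| $q\ge2$ | $1/(5q^2)$ | $\kappa/4$ | $q^{n/10}$ |

Let $M$ be level $n$ of $X$. For $D\subseteq X\setminus M$, let $N(D)$ be the set of members of $M$ that conflict with some member of $D$. Since $M$ is elevating,
$$|\mathrm{Tr}(G)|=2^{\ell_n}Z,\qquad Z=\sum_{D\subseteq X\setminus M\text{ elevating}}2^{-|N(D)|}.\tag{2}$$

The *depth* of an arrow is $r=|a-c|$. Call $(A,B)\in X$ *crossing* if $\operatorname{rk}A<n/2<\operatorname{rk}B$, or equivalently $b>r$. Otherwise call it *one-sided*. All members of $M$ are crossing, and distinct comparable crossing arrows conflict.

For elevating $D\subseteq X\setminus M$, write $D=D^-\sqcup D^+\sqcup D^0$. The three parts are the crossing arrows below level $n$, the crossing arrows above it, and the one-sided arrows. Then $D^-\cup D^+$ is an antichain, so
$$N(D^-)\cap N(D^+)=\varnothing.\tag{3}$$

The next lemma shows that one-sided arrows are few compared with their neighbourhoods.

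**Lemma 4.** *For $Y\subseteq M$, let $K(Y)$ be the set of one-sided arrows $x$ with $N(x)\subseteq Y$. Let $Y_0$ be the set of members of $Y$ with $b\le2$. Then*
$$|K(Y)|\le q^{-n/7}|Y|\quad(q\ge2),\qquad |K(Y)|=O\bigl(|Y_0|/n+|Y|/n^2\bigr)\quad(q=1).$$

*Proof.* By duality, consider a one-sided type $\tau=(a,b,c)$ with $c>a$. Then $c\ge n/2$ and $b\le r$.

Let $\tau'>\tau$ have level $n$. The conflict graph between the two types is biregular, and it is nonempty by Lemma 2. So $K(Y)$ contains at most $|Y\cap\tau'|\,w(\tau)/w(\tau')$ arrows of type $\tau$.

We choose $\tau'$ by moving up one level at a time. Enlarging the target multiplies $w$ by $[c]/[b+1]$. Enlarging the source multiplies it by $[b]/[a+1]$. Below level $n$ one of these moves never decreases $w$: the first if $c>b$, and the second otherwise, in which case $b\ge n/3$. So it suffices to gain a large factor at the start.

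Start with target moves if $b\le n/3$. Otherwise $a<n/6$, and we start with source moves.

- If $q\ge2$, the first move gains a factor of at least $q^{n/6-1}$. Summing over the $O(n^2)$ types gives the claim.
- If $q=1$ and $r>n/20$, each of the first $\lfloor n/100\rfloor$ moves gains a factor of at least $1.4$. These types contribute $O(|Y|/n^2)$.
- If $q=1$ and $r\le n/20$, then $r$ target moves gain $\binom cr/\binom{b+r}r\ge(n/4r)^r$. There are at most $r$ types $\tau$ of depth $r$, and $\sum_{2\le r\le n/20}r(4r/n)^r=O(n^{-2})$. For $r=1$ the type $\tau'$ has $b=2$, which gives the term $O(|Y_0|/n)$. ∎

For $k<n$, let $Q_k$ be the set of crossing arrows of level $k$. Let $Q_n=M$ if $q\ge2$. If $q=1$, let $Q_n$ consist of the members of $M$ with $b\ge3$. The omitted members will pay for the term $|Y_0|/n$ in Lemma 4.

For $k\le n$, let $H_k$ be the bipartite covering graph between $Q_{k-1}$ and $Q_k$. Write $\Gamma$ for neighbourhoods in $H_k$. Every upper cover of a crossing arrow of level below $n$ is crossing.

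**Lemma 5.** *The graph $H_k$ has edge weights with sum at most $1$ at each vertex of $Q_k$ and at least $1+\kappa$ at each vertex of $Q_{k-1}$. The weights lie in $[1/(2n),\,3/n]$ if $q=1$, and in $(0,\,q^{1-n/4}]$ if $q\ge2$.*

*Proof.* Start with $\omega$. Crossing arrows have $a+b>n/2$. Hence $\omega\in[1/n,2/n]$ if $q=1$, and $\omega\le q^{1-n/4}$ if $q\ge2$. Let $x\in Q_{k-1}$ have type $(a,b,c)$, so that $b\ge2$ and $c>a$.

*Case $q\ge2$.* Put $\rho=[b]/[a+1]$. Using $[j-1]\le[j]/q$ and $[b+1]=q[b]+1$ in (1), we get
$$\mu(x)\ge(1-q^{2-n/4})f(\rho),\qquad f(\rho)=\frac q{1+q^2\rho}+\frac{q\rho}{q+\rho}.$$
Either $\rho\ge1$ or $\rho\le1/q$, and $f(\rho)=f(1/(q\rho))$. On $[1,\infty)$ the function $f$ is increasing, because $1+q^2\rho\ge\sqrt q\,(q+\rho)$ there. Thus
$$f(\rho)\ge f(1)=1+\frac{q-1}{(q+1)(q^2+1)}>1+\frac1{4q^2},$$
and $\mu(x)\ge1+\kappa$.

*Case $q=1$, $k<n$.* Here $c\ge a+2$, so $\mu(x)\ge(b+c)/(a+b+1)\ge1+1/n$.

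*Case $q=1$, $k=n$.* Here $c=a+1$, and
$$\mu(x)=1+\frac b{(a+b)(a+b+1)}\ge1+\frac b{n^2}.$$
We modify the weights at each $y\in Q_n$ of type $(a',b',a')$ with $b'\le n/5$. Add $\kappa/b'$ to each of its $b'$ target-enlarging edges, and subtract $\kappa/a'$ from each of its $a'$ source-enlarging edges. The sum at $y$ is unchanged, and all weights stay in the stated range.

Suppose $b+1\le n/5$, so that $a\ge2n/5$. Then $x$ gains $\kappa(a+1)/(b+1)\ge2\kappa$. If $b\ge4$, it loses $\kappa b/(a+1)\le\kappa/2$. If $b\le3$, it loses at most $6/n$ through covers outside $Q_n$, but its gain is then at least $1/100$.

Suppose $b+1>n/5$. Then $\mu(x)\ge1+(2-o(1))\kappa$. A loss occurs only if $b-1\le n/5$, and it is then at most $(\frac12+o(1))\kappa$. ∎

## 5. Certificates

A *mark* is a vertex or an edge of $H_k$ carrying one of ten labels. A *certificate* is a set of marks.

**Lemma 6.** *Fix $k\le n$. One can assign a certificate $\sigma=\sigma(I)$ to each $I\subseteq Q_{k-1}$, and a set $C(\sigma)\subseteq Q_{k-1}$ to each such certificate, with the following properties.*

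1. *$I\subseteq C(\sigma)$ and $|C(\sigma)|+h|\sigma|\le(1-\varepsilon)|\Gamma(I)|$.*
2. *For $Y\subseteq Q_k$, the certificates of all $I$ with $\Gamma(I)\subseteq Y$ use at most $n^3|Y|$ different marks.*
3. *If $q=1$, every mark of $\sigma$ lies within distance $2$ of $\Gamma(I)$, and every vertex of $\Gamma(I)$ lies within distance $4$ of a mark.*

*Proof.* Write $U=Q_{k-1}$, $J=\Gamma(I)$ and $g=|J|$. Let $\omega$ now denote the weights of Lemma 5. For $I=\varnothing$ take $\sigma$ and $C(\sigma)$ empty. Assume $I\ne\varnothing$.

**Case $q\ge2$.** Put $\psi=q^{n/8}$ and start with $F=\varnothing$. While some $x\in I$ has more than $\psi$ neighbours outside $F$, mark $x$ and add $\Gamma(x)$ to $F$. Then $|\sigma|\le g/\psi$, and $\sigma$ determines $F\subseteq J$.

Let $C(\sigma)$ be the set of $x\in U$ with at most $\psi$ neighbours outside $F$. It contains $I$. Summing the weights of the edges from $C(\sigma)$ to $F$ gives
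$$(1+\kappa-\psi q^{1-n/4})\,|C(\sigma)|\le g.$$
So $|C(\sigma)|\le(1-\kappa/2)g$, while $h|\sigma|\le\kappa g/4$. This proves property 1. For property 2, all marked vertices lie in $\{x:\Gamma(x)\subseteq Y\}$, which has size at most $|Y|$ by Lemma 5.

**Case $q=1$.** All degrees are at most $n$. Degrees in $U$ are at least $n/3$, by Lemma 5. Two vertices on the same side of $H_k$ have at most one common neighbour.

Enlarge $I$ to $\{x\in U:\Gamma(x)\subseteq J\}$ and put $t=g-|I|$. Lemma 5 gives
$$t\ge\frac g{11n},\qquad \sum_{y\in J}\Bigl(1-\sum_{x\in I}\omega(x,y)\Bigr)\le t.$$
The second inequality has two consequences. At most $2nt$ edges join $J$ to $U\setminus I$, and at most $2t$ vertices of $J$ have fewer than $n/6$ neighbours in $I$.

*Step 1.* Choose $T_0\subseteq J$ by including each vertex independently with probability $40n^{-2}\ln n$. Let $F_1=\Gamma(I\cap\Gamma(T_0))\subseteq J$.

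A vertex of $J$ with at least $n/6$ neighbours in $I$ shares a neighbour in $I$ with at least $n^2/20$ vertices of $J$. So it lies outside $F_1$ with probability at most $n^{-2}$, and $\mathbb E|J\setminus F_1|\le3t$.

Mark the vertices of $T_0$ and the edges from $T_0$ to $U\setminus I$. These marks determine $F_1$, and their expected number is $O(t\log n/n)$. By Markov's inequality we can fix $T_0$ so that there are $O(t\log n/n)$ marks and $|J\setminus F_1|\le12t$.

*Step 2.* Start with $F_2=F_1$. While some $x\in I$ has more than $\sqrt n$ neighbours outside $F_2$, mark $x$ and add $\Gamma(x)$ to $F_2$. This uses at most $12t/\sqrt n$ marks.

Let $C_2\supseteq I$ be the set of vertices of $U$ with at most $\sqrt n$ neighbours outside $F_2$. Each of them sends at least $n/4$ edges to $J$, so $|C_2\setminus I|\le8t$.

*Step 3.* Start with $C_3=C_2$. While some $y\in Q_k\setminus J$ has more than $\sqrt n$ neighbours in $C_3$, mark $y$ and delete its neighbours from $C_3$. No vertex of $I$ is deleted, so this uses at most $8t/\sqrt n$ marks.

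Let $F_3$ consist of $F_2$ and all vertices with more than $\sqrt n$ neighbours in $C_3$. Then $F_3\subseteq J$, and the marks determine $C_3$ and $F_3$.

At most $12t\sqrt n$ edges join $C_3$ to $J\setminus F_3$. Edges from $C_3$ to $Q_k\setminus J$ start in $C_2\setminus I$, so there are at most $8t\sqrt n$ of them. Summing weights gives
$$|C_3|\le|F_3|+60t/\sqrt n.$$

*Step 4.* Put $\delta=n^{-1/5}$. If $|J\setminus F_3|\ge\delta t$, set $C(\sigma)=C_3$. Then
$$|C(\sigma)|+h|\sigma|\le g-\delta t+O(ht/\sqrt n).$$
Otherwise, mark every vertex of $J\setminus F_3$. The marks now determine $J$ and hence $I$. Set $C(\sigma)=I$. Then
$$|C(\sigma)|+h|\sigma|\le g-t+O(h\delta t).$$
Both bounds are at most $g-\delta t/2\le(1-\varepsilon)g$.

The label of a mark records which of the five kinds of mark it is and which alternative occurred in Step 4. There is at least one mark, since $F_2\neq\varnothing$. So $C(\sigma)$ depends only on $\sigma$, and property 1 holds.

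All marked vertices lie within distance $2$ of $J$, and all marked edges meet $J$. This gives property 2 and half of property 3. Finally, each $y\in J$ has a neighbour in $I$. That neighbour has a neighbour in $F_2$, which lies within distance $2$ of a marked vertex. ∎

For a set $D$ of crossing arrows of level at most $k<n$, let $\partial_kD$ be the set of $y\in Q_k$ with $y\ge x$ for some $x\in D$.

**Lemma 7.** *Let $k<n$ and $Y\subseteq Q_k$. At most $2^{(1+\eta)|Y|}$ antichains $D$ of crossing arrows of level at most $k$ satisfy $\partial_kD\subseteq Y$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Let $D'$ be the part of $D$ below level $k$. Put $I=\partial_{k-1}D'$ and $\sigma=\sigma(I)$.

Then $\Gamma(I)\subseteq Y$, and $D\setminus D'$ is a subset of $Y\setminus\Gamma(I)$. By Lemma 6,
$$|\Gamma(I)|\ge(1+\eta)|C(\sigma)|+h|\sigma|.$$
By induction, at most $2^{(1+\eta)|C(\sigma)|}$ sets $D'$ have certificate $\sigma$. So the number of $D$ is at most
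$$2^{|Y|}\sum_\sigma2^{-h|\sigma|}\le2^{|Y|}(1+2^{-h})^{n^3|Y|}\le2^{(1+\eta)|Y|}.\qquad∎$$

To an elevating set $D\subseteq X\setminus M$ attach the certificate $\sigma^-=\sigma(\partial_{n-1}D^-)$ in $H_n$, and define $\sigma^+$ dually. We have $\Gamma(\partial_{n-1}D^-)=N(D^-)\cap Q_n$. Combining (3), Lemmas 6 and 7, and $(1+\eta)(1-\varepsilon)\le1-\eta$ gives the following.

**Corollary 8.** *Fix $\sigma^-$, $\sigma^+$ and $g'=|N(D)\cap Q_n|$. The number of possible pairs $(D^-,D^+)$ is at most*
$$2^{(1-\eta)g'-h(|\sigma^-|+|\sigma^+|)}.$$

## 6. Proof of Theorem C

Let $q\ge2$, so that $|X|+1\le q^{2n^2}$. If $|N(D)|=g$, then $|D^0|\le q^{-n/7}g$ by Lemma 4. Summing Corollary 8 over all certificates, the number of such $D$ is at most
$$(|X|+1)^{q^{-n/7}g}\cdot2^{(1-\eta)g}\,(1+2^{-h})^{2n^3|X|}\le2\cdot2^{(1-\eta/2)g}.$$

A nonempty $D$ has $g\ge q^{n/7}$. This follows from Lemma 4 if $D^0\neq\varnothing$, and from the bound on the weights in Lemma 5 otherwise. Since $\eta=1/(40q^2)$,
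$$1\le Z\le\sum_D2^{-(1-\eta/4)|N(D)|}\le1+\sum_{g\ge q^{n/7}}2^{1-\eta g/4}\le1+2^{-q^{n/8}}.\tag{4}$$
Now apply (2). ∎

## 7. Proof of Theorem B

Let $q=1$. Identify $(A,B)$ with the vector $\mathbf 1_A+\mathbf 1_B\in\{0,1,2\}^n$. A vector of type $(a,b,c)$ has $a$ twos, $b$ ones and $c$ zeros. Two distinct vectors conflict exactly when they are comparable and have a $1$ in a common coordinate.

We use the $\ell^1$ distance. A set is *$j$-linked* if it is connected by steps of length at most $j$. In a graph of maximum degree $\Delta$, at most $(e\Delta)^s$ connected $s$-sets contain a given vertex. So, for fixed $j$, there are at most $3^nn^{O(s)}$ $j$-linked sets of size at most $s$.

### 7.1 Blocks

**Lemma 9.** *Let $x,x'\in X\setminus M$.*

1. *$N(x)$ is nonempty and $2$-linked.*
2. *If $x$ and $x'$ conflict, then $N(x)\cap N(x')\ne\varnothing$.*
3. *Let $j\in\{2,4\}$. If $x$ has depth at least $j$ and $y\in N(x)$, then $N(x)$ contains $\Omega(n^j)$ points within distance $2j$ of $y$.*

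*Proof.* By duality assume that $x$ is below level $n$.

(1) The set $N(x)$ is the union, over $i$ with $x_i=1$, of the sets $\{y\ge x: y_i=1,\ \sum_ly_l=n\}$. Each consists of the lattice points of a box with a given coordinate sum, so it is $2$-linked. Each is nonempty and any two meet, because fixing two coordinates at $1$ allows every sum from $\sum_l x_l$ to $2n-2$.

(2) Let $x_i=x'_i=1$. A maximal chain of $\{y:y_i=1\}$ through $x$ and $x'$ meets $M$.

(3) Let $x_i=y_i=1$, and choose $z$ of depth $j$ with $x\le z\le y$. At least $n/2-1$ coordinates of $z$ other than the $i$th are less than $2$. Raise any $j$ of them by one. ∎

A *block* is a nonempty elevating set $P\subseteq X\setminus M$ that is connected under the relation $N(x)\cap N(x')\ne\varnothing$. Its *weight* is $2^{-|N(P)|}$. The set $N(P)$ is $2$-linked. Two blocks are *compatible* if their neighbourhoods are disjoint.

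By Lemma 9(2), elevating subsets of $X\setminus M$ correspond bijectively to sets of pairwise compatible blocks. Thus
$$Z=\sum_{\{P_1,\dots,P_k\}\text{ compatible}}\ \prod_i2^{-|N(P_i)|}.\tag{5}$$

**Lemma 10.** *The number of blocks with $|N(P)|=g$ is at most $2^{(1-\eta/2)g}$ if $g>n^3$, and at most $3^n2^{O(g\log^2n/n)}$ if $g\le n^3$.*

*Proof.* **Large $g$.** Fix $g_0=|N(P)\setminus Q_n|$. Form a set $R\subseteq N(P^0)$ from two parts:

- one point of $N(x)$ for each $x\in P^0$ of depth one;
- a maximal set of points, with mutual distances greater than $8$, in the neighbourhood of the remaining arrows of $P^0$.

Every point of $N(P^0)$ lies within distance $8$ of $R$. By Lemma 9(3), the second part has size $O(g/n^2)$. Together with Lemma 4 this gives $|P^0|,|R|\le s$, where $s$ is a sufficiently large constant multiple of $g_0/n+g/n^2$.

Let $\sigma^\pm$ be the certificates of $P$, and put $m=|\sigma^-|+|\sigma^+|\le g$. Let $\Sigma$ consist of $R$, the marked vertices, and the ends of the marked edges.

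Each point of $N(P^\pm)$ lies within distance $2$ of $N(P^\pm)\cap Q_n$. By Lemma 6(3), every point of $N(P)$ therefore lies within distance $8$ of $\Sigma$. Also, every point of $\Sigma$ lies within distance $2$ of $N(P)$. Hence $\Sigma$ is $18$-linked, and $|\Sigma|\le2m+s$. For given $m$, there are consequently at most $3^nn^{O(m+s)}$ triples $(\sigma^-,\sigma^+,R)$.

Fix such a triple. Let $Y$ be the set of points of $M$ within distance $8$ of $\Sigma$. Then $N(P)\subseteq Y$ and $|Y|\le gn^{O(1)}\le sn^{O(1)}$. The set $P^0$ is a subset of $K(Y)$ of size at most $s$, and $|K(Y)|\le|Y|$ by Lemma 4. So there are $n^{O(s)}$ choices for $P^0$.

Corollary 8 bounds the number of choices for $(P^-,P^+)$. Since $h/\log n\to\infty$, the total for this value of $g_0$ is at most
$$\sum_{m\ge0}3^nn^{O(m+s)}2^{(1-\eta)(g-g_0)-hm}\le2\cdot3^nn^{O(s)}2^{(1-\eta)(g-g_0)}.$$
Now $s\log n=o(g_0)+o(\eta g)$, and $n+\log g=o(\eta g)$ because $g>n^3$. Summing over $g_0\le g$ gives the first bound.

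**Small $g$.** By Lemma 9(3), all arrows of $P$ have depth at most $3$. So $P$ is $6$-linked. Lemma 4 gives $|P^0|=O(g/n)$.

Put $I=\partial_{n-1}P^-$. Upper shadows do not shrink, by Lemma 5, so $|P^-|\le3|I|$ and $|I|\le g$. The graph $H_n$ embeds in the $2n$-dimensional cube through $(A,B)\mapsto(\mathbf 1_A,\mathbf 1_B)$. In a cube, $v$ vertices span at most $\frac v2\log_2v$ edges [Ha]. Hence $|I|n/3\le g\log_2(2g)$.

The same argument applies to $P^+$. So $|P|=O(g\log n/n)$, and the count of linked sets gives the second bound. ∎

Call a block *small* if it consists of one or two arrows of depth one. We now show that the other blocks have total weight $O(0.9^n)$.

By Lemma 10, blocks with $g\ge2n$ have total weight $O(0.8^n)$. A block with $g<2n$ contains only arrows of depth one, by Lemma 9(3). Each such arrow has at least $n/2$ neighbours, and two of them share at most two neighbours. So the block has at most four arrows.

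For $x$ of depth one, put $\lambda(x)=2^{-|N(x)|}$. If $x$ or its dual has type $(a,b,a+1)$, where $b=n-2a-1$, then
$$\lambda(x)=\lambda_a:=\begin{cases}2^{a-n},&b\ge2,\\2^{-n/2},&b=1.\end{cases}$$
Set $\lambda_a=0$ if $a<0$ or $b\le0$. For an arrow of depth one and type $(a,b,c)$ we have $\lambda(x)\le2\cdot2^{-b-(a+c)/2}$. Therefore
$$\sum_x\lambda(x)^3\le8\Bigl(\frac18+\frac2{\sqrt8}\Bigr)^n=O(0.84^n).\tag{6}$$

A block of three or four arrows of depth one has weight $O(\lambda(x)^3)$, where $x$ is its member with the largest $\lambda$. Each $x$ lies in $n^{O(1)}$ such blocks. So (6) proves the claim.

Let $Z_s$ be the sum (5) restricted to small blocks. It follows that
$$Z_s\le Z\le Z_s\exp(O(0.9^n)).\tag{7}$$

### 7.2 Small blocks

We use the following form of the Kotecký–Preiss theorem [KP]. A *cluster* is an ordered tuple of $k\ge1$ small blocks, with repetitions allowed, whose incompatibility graph is connected. Its *term* is the product of their weights times $\frac1{k!}\sum(-1)^{|E|}$. The sum runs over the edge sets $E$ of the connected spanning subgraphs of that graph.

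Suppose that $d\ge0$ is a function on small blocks such that, for every small block $P$,
$$\sum_{P'\text{ incompatible with }P}2^{-|N(P')|}e^{1+d(P')}\le1.$$
Then $\ln Z_s$ is the absolutely convergent sum of all terms. Moreover, for each $P$, the sum of $|\text{term}|\cdot e^{\sum_i d(P_i)}$ over clusters containing a block incompatible with $P$ is at most $1$.

A small block has weight $O(2^{-n|P|/2})$ and is incompatible with $n^{O(1)}$ small blocks. So the hypothesis holds with $e^{d(P)}=2^{0.45n|P|}$.

Clusters with at least four arrows, counted with multiplicity, thus contribute at most $3^n2^{-1.8n}=O(0.9^n)$. Those with exactly three contribute $O(0.9^n)$, by (6).

Two non-conflicting arrows of depth one with a common neighbour have exactly one common neighbour. They form a block of weight $2\lambda(x)\lambda(x')$. Hence
$$\ln Z_s=\sum_x\lambda(x)-\frac12\sum_x\lambda(x)^2+\sum_{\{x,x'\}}\pm\lambda(x)\lambda(x')+O(0.9^n).\tag{8}$$
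The last sum runs over pairs of distinct arrows of depth one with a common neighbour. The sign is $-$ if they conflict and $+$ otherwise.

Let $u_a=w(a,b,a+1)$, and fix $x$ of this type. Write $\mathbf e_i$ for the unit vectors. The partners of $x$ are as follows, with $i\ne j$.

| partner | $(x_i,x_j)$ | number | value of $\lambda$ | sign |
|---|---|---|---|---|
| $x+\mathbf e_i-\mathbf e_j$ | $(0,2)$ | $a(a+1)$ | $\lambda_{a-1}$ | $+$ |
| $x+\mathbf e_i-\mathbf e_j$ | $(0,1)$ | $(a+1)b$ | $\lambda_a$ | $+$ |
| $x+\mathbf e_i-\mathbf e_j$ | $(1,2)$ | $ab$ | $\lambda_a$ | $+$ |
| $x+\mathbf e_i-\mathbf e_j$ | $(1,1)$ | $b(b-1)$ | $\lambda_{a+1}$ | $+$ |
| $x+\mathbf e_i+\mathbf e_j$ | $(0,0)$ | $\binom{a+1}2$ | $\lambda_{a-1}$ | $-$ |
| $x+\mathbf e_i+\mathbf e_j$ | $(0,1)$ | $(a+1)b$ | $\lambda_a$ | $-$ |
| $x+\mathbf e_i+\mathbf e_j$ | $(1,1)$ | $\binom b2$ | $\lambda_{a+1}$ | $-$ |
| $x+2\mathbf e_i$ | $x_i=0$ | $a+1$ | $\lambda_a$ | $-$ |

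There are two changes when $b=1$. The third row disappears, because $x+\mathbf e_i$ is an identity. The sixth row has sign $+$, because the two vectors have no common $1$.

Summing the first four rows over $x$ counts each pair on level $n-1$ twice. By duality this accounts exactly for the pairs on level $n+1$ as well. So the quadratic part of (8) is
$$\sum_au_a\lambda_a\Bigl(\tbinom{a+1}2\lambda_{a-1}+\tbinom b2\lambda_{a+1}+\bigl(ab-a-2+(a+2)\mathbf 1_{b=1}\bigr)\lambda_a\Bigr).$$
Since $u_a\binom b2=u_{a+1}\binom{a+2}2$ for $b\ge2$, the first two summands have equal totals. Thus the quadratic part equals
$$\sum_au_a\lambda_a\Bigl(a(a+1)\lambda_{a-1}+\bigl(ab-a-2+(a+2)\mathbf 1_{b=1}\bigr)\lambda_a\Bigr).$$

For $b\ge2$ we have $a\lambda_{a-1}=a\lambda_a/2$, and the summand is
$$u_a4^{a-n}\bigl(an-\tfrac32a(a+1)-2\bigr).$$
For $b=1$ we have $a=n/2-1$, $u_a=\frac n2\binom n{n/2}$ and $\lambda_{a-1}=\lambda_a/4$. The summand is
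$$u_a2^{-n}\,\frac{a(a+5)}4=\binom n{n/2}n(n-2)(n+8)2^{-n-5}.$$

Adding the linear part $2\sum_au_a\lambda_a$ gives $\ln Z_s=\Phi_n+O(0.9^n)$. Theorem B follows from (2) and (7). ∎

## 8. A consequence for model structures

On a chain with $n+1$ elements, the contractible model structures are a fraction $2/(n+2)$ of all model structures [BOOR]. Our lattices behave in the opposite way.

**Corollary D.** *For both families, the number of model structures on $L$ is $(1+o(1))|\mathrm{Tr}(G)|$ as $n\to\infty$.*

*Proof.* In a model structure on a lattice, both factors of a weak equivalence are weak equivalences [DZ, Proposition 1.8]. So the class $\mathsf W$ of weak equivalences is determined by the covering relations it contains. There are at most $2^\nu$ choices, where $\nu$ is the number of covering relations of $L$.

Given $\mathsf W$, a model structure is determined by its acyclic fibrations, which form a transfer system. It is also determined by its acyclic cofibrations, which form a transfer system after dualizing.

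Fix a class $\mathsf W$ that omits some arrow. Then $(\hat0,\hat1)\notin\mathsf W$. So for each $(A,B)\in M$, one of $(\hat0,A)$, $(A,B)$, $(B,\hat1)$ lies outside $\mathsf W$. By duality, assume that one of the first two does for at least half of $M$.

If $(A,B)\notin\mathsf W$, it is not an acyclic fibration. If $(\hat0,A)\notin\mathsf W$, choose a cover $A_0\lessdot A_1\le A$ outside $\mathsf W$. Then choose $A'\lessdot A$ with $A'\wedge A_1=A_0$, and choose $B'\gtrdot B$. The arrow $(A',B')\in M$ restricts to $(A_0,A_1)$, so it is not an acyclic fibration.

Each member of $M$ arises in these ways at most $1+[n]^2$ times. We obtain a set $Y\subseteq M$, depending only on $\mathsf W$, that contains no acyclic fibration and has $|Y|\ge\ell_n/(4[n]^2)$. By Proposition 1, the number of transfer systems avoiding $Y$ is at most
$$\sum_D2^{\ell_n-|N(D)\cup Y|}\le2^{\ell_n-\eta|Y|/4}Z^*,\qquad Z^*=\sum_D2^{-(1-\eta/4)|N(D)|}.$$

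If $q\ge2$, then $Z^*\le2$ by (4). Also $\nu\le q^{n^2/4+O(n)}$ and $\eta|Y|\ge q^{n^2/3-O(n)}$.

If $q=1$, every block has at least $n/2$ neighbours, so Lemma 10 gives
$$\ln Z^*\le\sum_P2^{-(1-\eta/4)|N(P)|}=O(2.2^n).$$
Also $\nu\le n2^n$ and $\eta|Y|\ge3^n/n^{O(1)}$.

In both cases there are $o(2^{\ell_n})$ non-contractible model structures. The contractible ones number $|\mathrm{Tr}(G)|\ge2^{\ell_n}$. ∎
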